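\documentclass[12pt,a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}

\title{Fractional Brownian motion in Brownian time\\ as a diffusion in a crack}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a two-sided fractional Brownian motion of index $H\in(0,1)$, let $Y$ be an independent Brownian motion, and set $Z=X\circ Y$. We prove that $Z$ describes a Brownian particle confined to a thin crack of profile $X$, and we find the exact clock of the particle. For almost every $X$, planar Brownian motion reflected in $\{|y-X_x|<\e\}$ and run at speed $d_H(2\e)^{2-2/H}$ converges in law to $(Y,Z)$. The limit is the same in the Euclidean $\e$-neighbourhood of the graph of $X$, but the speed is then of order $\e^{2H-2}$. For $H=1/2$ and the first crack, convergence with an unidentified clock is due to Burdzy and Khoshnevisan; we show that their clock is $7\zeta(3)/(8\e^2)$. The method gives a criterion for arbitrary H\"older profiles. Finally, $d_H$ is also the coefficient of the correction term in an It\^o formula for $Z$ along its own hitting times.
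\end{abstract}

\noindent\textbf{Keywords:} Fractional Brownian motion in Brownian time; reflected Brownian motion; conformal maps; change-of-variable formula.

\section{Introduction}

If $g(x)=cx$ and $W^\e$ is a planar Brownian motion reflected in the strip $\{|y-g(x)|<\e\}$, then the projection of $W^\e$ on the axis of the strip is a linear Brownian motion. Hence, with $Y$ a standard Brownian motion and $T=1+c^2$,
\begin{equation}\label{flat}
(W^\e_{Tt})_{t\ge0}\ \overset{\rm law}{\longrightarrow}\ \big(Y_t,g(Y_t)\big)_{t\ge0}\quad\mbox{as }\e\to0 .
\end{equation}
The height of the particle is the composition of the profile with a Brownian motion, and the slope determines the clock $T$.

Cracks are not straight. They have been modelled by Brownian paths \cite{CK}, and measurements point to self-affine profiles whose exponent need not be $\frac12$ \cite{BLP}. This suggests replacing $g$ by a two-sided fractional Brownian motion $X$ of index $H$. The slope is then infinite, so one expects the clock to blow up as $\e\to0$. If (\ref{flat}) survives, the height of the particle is
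\[
Z_t=X(Y_t),\qquad t\ge0 .
\]

For $H=\frac12$ this is the iterated Brownian motion of Burdzy \cite{B1,B2}, whose stochastic calculus was built by Khoshnevisan and Lewis \cite{KL}; see also \cite{NP}. For general $H$ it is the fractional Brownian motion in Brownian time of \cite{Z}. Nourdin and Zeineddine \cite{NZ} showed that the symmetric Riemann sums of $Z$, taken along hitting times of $Y$, behave in one of three ways.
\begin{enumerate}
\item If $H>\frac16$, they converge in probability and the ordinary chain rule holds.
\item If $H=\frac16$, they converge in law and the chain rule acquires a term driven by an independent Brownian motion.
\item If $H<\frac16$, they already fail to converge for the integrand $Z^2$.
\end{enumerate}

In this literature $Z$ is defined by composition and interpreted as a Brownian motion on a random fractal. The theorem behind the interpretation is due to Burdzy and Khoshnevisan \cite{BK}. They proved the analogue of (\ref{flat}) for $H=\frac12$, with a clock of order $\e^{-2}$ whose asymptotic value is not determined. Their theorem is still the one quoted as motivation in the fractional case \cite{NuZ}. To our knowledge the following questions have remained open. Is $Z$ the limit of a diffusion in a crack when $H\ne\frac12$? What is the clock? What happens in the actual $\e$-neighbourhood of the graph? Is the clock visible in the calculus of $Z$?

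We answer them for every $H\in(0,1)$. Informally (see Theorem \ref{main}), there are constants $d_H,k_H\in(0,\infty)$ with the following properties.
\begin{enumerate}
\item In the crack $\{|y-X_x|<\e\}$, (\ref{flat}) holds for almost every $X$ with $T=d_H(2\e)^{2-2/H}$.
\item In the Euclidean $\e$-neighbourhood of the graph, it holds with $T=k_H\,\e^{2H-2}$.
\item The $(2/H)$-variation of $Z$ along its own hitting times is $d_Ht$. If $H=1/p$ with $p$ an integer, this gives an It\^o formula with correction term $\frac{d_H}{(2p)!}\int_0^tf^{(2p)}(Z_s)\,ds$.
\item One has $d_{1/2}=\frac72\zeta(3)$.
\end{enumerate}

The main step is a deterministic two-sided estimate. It shows that the electrical resistance of a thin rough crack is, to leading order, the integral over all heights of the sum of the inverse lengths of the horizontal segments joining its two walls.

Several ingredients have earlier sources. Straightening a planar domain by a conformal map is a standard way to study reflected Brownian motion \cite{BK,BCM}. Our lower bound on the resistance is the length-area argument of Ahlfors \cite{A}, in a form close to \cite{JO}, applied to horizontal segments. The exclusion of traps is in the spirit of \cite{BCM}, and the time change argument goes back to Stone \cite{S}. The collapse of a thin domain onto the set of its slices recalls \cite{FW}. A discrete relative of our problem, with an iterated Brownian limit, is treated in \cite{C}. The It\^o formula in item 3 is of the type introduced by Cont and Perkowski \cite{CP}, and the level crossings of $X$ itself are studied in \cite{DLMP}. Our method is planar and does not apply to fracture surfaces in $\R^3$.

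Section 2 sets up the framework and states the results. Section 3 contains the proofs, in seven steps.

\section{Framework and precise statements}

We identify $\R^2$ with $\mathbb C$. A \emph{channel} is a domain
\[
D=\{(x,y):a(x)<y<b(x)\},
\]
where $a<b$ are locally H\"older functions on $\R$. Their graphs are the \emph{walls} of $D$. We write $D(s,t)=D\cap\{s<x<t\}$.

Let $S=\R\times(0,1)$. By the theorems of Riemann and Carath\'eodory \cite[Chapter 2]{P}, there is a conformal map $F:D\to S$ that extends to a homeomorphism $\bar D\to\bar S$, with $\re F\to\pm\infty$ as $x\to\pm\infty$. Put $\varphi=F^{-1}$. When $0\in D$ we normalize by $\re F(0)=0$.

Let $\beta=(\beta^1,\beta^2)$ start from $F(0)$, where $\beta^1$ is a Brownian motion and $\beta^2$ is an independent Brownian motion reflected in $[0,1]$. The \emph{reflected Brownian motion in $D$} started from $0$ is, as usual,
\[
W^D_t=\varphi\big(\beta_{A^{-1}(t)}\big),\qquad A_t=\int_0^t|\varphi'(\beta_s)|^2ds .
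\]
The functional $A$ is finite by Lemma \ref{traps} below. It is strictly increasing, and it tends to infinity because $\beta$ is recurrent.

A \emph{passage at height $y$} is a bounded component $(u,v)$ of $\{x:(x,y)\in D\}$ such that $(u,y)$ and $(v,y)$ lie on different walls. Let $\ell_D(x,y)$ be the length of the passage at height $y$ that contains $x$, with $\ell_D(x,y)=\infty$ if there is none. The central object of the paper is the \emph{resistance density}
\begin{equation}\label{density}
e_D(x)=\int_\R\frac{dy}{\ell_D(x,y)^2}.
\end{equation}

From now on $X$ is a two-sided fractional Brownian motion with $X_0=0$ and $E(X_x-X_{x'})^2=|x-x'|^{2H}$. The Brownian motion $Y$ is independent of $X$, and $Z=X\circ Y$. For $\delta,\kappa\ge0$, not both zero, consider the channel
\[
C(\delta,\kappa)=\Big\{(x,y):\ \min_{|u|\le\delta}X_{x+u}-\kappa<y<\max_{|u|\le\delta}X_{x+u}+\kappa\Big\}.
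\]
Our two cracks are
\[
V_\e=C(0,\e),\qquad U_\e=\{z\in\R^2:\operatorname{dist}(z,\operatorname{graph}X)<\e\}.
\]
The second one is a channel with upper wall $\max_{|u|\le\e}\big(X_{x+u}+\sqrt{\e^2-u^2}\big)$ and the analogous lower wall. Define
\[
d_H=E\big[e_{C(0,1/2)}(0)\big],\qquad
k_H=E\big[e_{C(1,0)}(0)\big]\;E\Big[\max_{[-1,1]}X-\min_{[-1,1]}X\Big].
\]
Finally, the hitting times of $Z$ at scale $\e$ are
\[
S_0=0,\qquad S_{k+1}=\inf\{s>S_k:|Z_s-Z_{S_k}|=\e\},
\]
and $N_t(\e)=\max\{k:S_k\le t\}$. Convergence in law of processes is understood in $C([0,\infty),\R^2)$.

\begin{thm}\label{main}
Let $H\in(0,1)$. The constants $d_H$ and $k_H$ are positive and finite, and the following holds as $\e\to0$.
\begin{enumerate}
\item For almost every $X$, conditionally on $X$,
\begin{equation}\label{res1}
\Big(W^{V_\e}_{d_H(2\e)^{2-2/H}t}\Big)_{t\ge0}\ \overset{\rm law}{\longrightarrow}\ (Y_t,Z_t)_{t\ge0}.
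\end{equation}
\item For almost every $X$, conditionally on $X$,
\begin{equation}\label{res2}
\Big(W^{U_\e}_{k_H\e^{2H-2}t}\Big)_{t\ge0}\ \overset{\rm law}{\longrightarrow}\ (Y_t,Z_t)_{t\ge0}.
\end{equation}
\item For every $t>0$,
\begin{equation}\label{res3}
\e^{2/H}N_t(\e)\ \overset{\rm prob}{\longrightarrow}\ d_H\,t .
\end{equation}
If $H=1/p$ with $p\ge2$ an integer, and $f\in C^{2p}(\R)$, then
\begin{equation}\label{res4}
f(Z_t)=f(0)+\int_0^tf'(Z_s)\,d^-Z_s+\frac{d_H}{(2p)!}\int_0^tf^{(2p)}(Z_s)\,ds .
\end{equation}
Here the first integral is the limit in probability of
\[
\sum_{k<N_t(\e)}\ \sum_{j=1}^{2p-1}\frac{f^{(j)}(Z_{S_k})}{j!}\,(Z_{S_{k+1}}-Z_{S_k})^j .
\]
\item One has $d_{1/2}=\frac72\zeta(3)$. In particular, the clock of the Brownian crack $V_\e$ is $\frac{7\zeta(3)}{8}\,\e^{-2}$.
\end{enumerate}
\end{thm}

By (\ref{res1}) and (\ref{res3}), the physical time spent in a crack of aperture $h=2\e$ is asymptotically $h^2N_t(h)$. Thus it can be read off the limit path. Note also that the quartic variation of iterated Brownian motion is $3t$ along uniform partitions \cite{B2} and along the hitting times of $Y$ \cite{KL}, whereas it is $\frac72\zeta(3)\,t\approx4.21\,t$ along its own hitting times.

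The density (\ref{density}) governs deterministic cracks as well. Let $\sigma$ be an increasing homeomorphism of $\R$ with $\sigma(0)=0$, and let $B$ be a standard Brownian motion with local times $L^\xi_t$. The diffusion with generator $\frac12\frac{d}{dx}\frac{d}{d\sigma}$ is
\begin{equation}\label{Ysigma}
Y^\sigma_t=\sigma^{-1}\big(B_{\Gamma^{-1}(t)}\big),\qquad \Gamma_t=\int_\R L^{\sigma(x)}_t\,dx .
\end{equation}
For $\sigma(x)=x$ it is a standard Brownian motion.

\begin{thm}\label{det}
Let $g$ be locally H\"older and constant on no interval, with $g(0)=0$, and let $D_\e=\{|y-g(x)|<\e\}$. Suppose that $r_\e>0$ is regularly varying at $0$, that $\e r_\e\to\infty$, and that
\[
\frac1{r_\e}\int_s^te_{D_\e}(x)\,dx\to\sigma(t)-\sigma(s)\quad\mbox{for all }s<t .
\]
Then $(W^{D_\e}_{2\e r_\e t})_{t\ge0}$ converges in law to $(Y^\sigma_t,g(Y^\sigma_t))_{t\ge0}$.
\end{thm}

\section{Proofs of Theorems \ref{main} and \ref{det}}

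Throughout, $c$ denotes a finite positive constant that may change from line to line.

\subsection{Elements of conformal mapping}

Let $D$ be a channel. A \emph{cut} is a simple arc that has one endpoint on each wall and otherwise lies in $D$. A cut $\gamma$ splits $D$ into a left part and a right part, and
\begin{equation}\label{cut}
\re F\le\max_\gamma\re F\ \mbox{ on the left part},\qquad \re F\ge\min_\gamma\re F\ \mbox{ on the right part}.
\end{equation}
Indeed, the half-strip $\{z\in S:\re z>\max_\gamma\re F\}$ is connected, avoids $F(\gamma)$ and contains the right end of $S$. So it lies in the image of the right part. The second inequality is symmetric.

Let $h^-(x)$ and $h^+(x)$ be the minimum and the maximum of $\re F$ on the vertical cut $\{x\}\times[a(x),b(x)]$. For $s<t$ put
\[
R_D(s,t)=h^-(t)-h^+(s).
\]
This quantity plays the role of the resistance of $D(s,t)$. By (\ref{cut}), the functions $h^\pm$ are nondecreasing and, when $R_D(s,t)>0$,
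\begin{equation}\label{rect}
\big(h^+(s),h^-(t)\big)\times(0,1)\subset F\big(D(s,t)\big).
\end{equation}

\subsection{\underline{Step 1}: A key estimate for the resistance}

\begin{lemma}\label{key}
Let $D$ be a channel with walls $a<b$, and let $s<t$.
\begin{enumerate}
\item[(a)] Let $D'\supset D$ be a channel and let $s<s'<t'<t$. Assume that $D'$ contains no segment of the form $(s,s')\times\{y\}$ or $(t',t)\times\{y\}$. Then
\[
\int_{s'}^{t'}e_{D'}(x)\,dx\le\max\big(R_D(s,t),0\big)+2 .
\]
\item[(b)] Let $D''$ be a channel whose walls satisfy $a+\eta\le a''<b''\le b-\eta$ for some $\eta>0$. Then
\[
R_D(s,t)\le\int_s^te_{D''}(x)\,dx+\frac{t-s}{2\eta}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Set $R^+=\max(R_D(s,t),0)$ and
\[
\Pi=\{z\in S:\ h^+(s)-1\le\re z\le h^+(s)+R^++1\}.
\]
Let $I'$ be a passage of $D'$ at height $y$ that meets $[s',t']$. By assumption its closure lies in $(s,t)$. At one end of $I'$ we have $y\le a$, and at the other $y\ge b$. Hence $I'$ contains a passage $I$ of $D$.

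The cut $\gamma=\bar I\times\{y\}$ has the vertical cut at $s$ on its left and the one at $t$ on its right. By (\ref{cut}), $\max_\gamma\re F\ge h^+(s)$ and $\min_\gamma\re F\le h^-(t)$. So $F(\gamma)$ has a point with real part in $[h^+(s),h^+(s)+R^+]$. Either $F(\gamma)$ stays in $\bar\Pi$, and then it joins the two sides of $S$ inside $\bar\Pi$, or it crosses one of the two margins of width $1$. In both cases its length inside $\Pi$ is at least $1$. The Cauchy--Schwarz inequality gives
\[
\frac1{|I'|}\le\frac1{|I|}\le\int_I|F'(x,y)|^2\,\mathbf 1_{\{F(x,y)\in\Pi\}}\,dx .
\]
Sum over the disjoint passages $I'$ and integrate in $y$. The left-hand side is then at least $\int_{s'}^{t'}e_{D'}$, and the right-hand side is at most the area of $\Pi$, which is $R^++2$.

(b) Let $\psi(x,y)$ be the probability that a linear Brownian motion started from $x$ reaches the set $\{b''\le y\}$ without having visited $\{a''\ge y\}$. The first set increases with $y$ and the second decreases. Therefore \emph{$\psi$ is nondecreasing in $y$}.

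As a function of $x$, $\psi$ equals $0$ on $\{a''\ge y\}$ and $1$ on $\{b''\le y\}$. It is affine on each component of the complement, and constant there unless the component is a passage. By uniform continuity of the walls, the passages that meet a given compact interval have lengths bounded below, uniformly in $y$. So $\psi$ is locally Lipschitz in $x$, uniformly in $y$, and $|\partial_x\psi|=1/\ell_{D''}$ almost everywhere.

Define
\[
\Psi(x,y)=\frac1{2\eta}\int_{y-\eta}^{y+\eta}\psi(x,y')\,dy' .
\]
This function is locally Lipschitz on $\R^2$. It equals $0$ on the lower wall of $D$ and $1$ on the upper wall. By Jensen's inequality,
\[
\int_s^t\!\!\int_\R(\partial_x\Psi)^2\,dy\,dx\le\int_s^te_{D''}(x)\,dx .
\]
By monotonicity, $0\le\partial_y\Psi\le\frac1{2\eta}$ and $\int_\R\partial_y\Psi\,dy=1$. Hence $\int_\R(\partial_y\Psi)^2dy\le\frac1{2\eta}$ for every $x$.

Finally, $\Psi\circ\varphi$ goes from $0$ to $1$ along each vertical segment of $S$. Its Dirichlet integral over the rectangle in (\ref{rect}) is therefore at least $R_D(s,t)$. By conformal invariance, $R_D(s,t)\le\int_{D(s,t)}|\nabla\Psi|^2$, and (b) follows.
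\end{proof}

\subsection{\underline{Step 2}: Absence of traps}

We must rule out that the particle is delayed in the narrow recesses of the walls. Let $\mu(dz)=|\varphi'(z)|^2dz$ be the image under $F$ of Lebesgue measure on $D$. Let
\[
\mathscr G_M(\xi,\xi')=\frac{(M+\xi\wedge\xi')^+\,(M-\xi\vee\xi')^+}{M}
\]
be the Green function of Brownian motion on $(-M,M)$, and let $\tau_M$ be the exit time of $\beta^1$ from this interval.

\begin{lemma}\label{traps}
Let $J$ be a compact interval on which $b-a\le K$ and both walls are $\alpha$-H\"older with constant $K$. Assume that $\{|\re F|\le M+1\}\subset J\times\R$. Then
\[
\sup_{z\in\bar S,\ |\re z|\le M}\Big|E_z[A_{\tau_M}]-\int\mathscr G_M(\re z,\re z')\,\mu(dz')\Big|\le c,
\]
where $c$ depends only on $|J|$, $K$ and $\alpha$.
\end{lemma}

\begin{proof}
Let $p^M_t$ be the transition density of $\beta^1$ killed at $\tau_M$, and let $q_t$ be that of $\beta^2$. For $z=(\xi,y)$ and $z'=(\xi',y')$, the Green function of the killed process $\beta$ equals
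\[
\mathscr G_M(\xi,\xi')+\int_0^\infty p^M_t(\xi,\xi')\big(q_t(y,y')-1\big)\,dt .
\]
We have $p_t^M(\xi,\xi')\le t^{-1/2}e^{-(\xi-\xi')^2/2t}$. For $t\ge1$ we have $|q_t-1|\le ce^{-t}$. For $t\le1$ the method of images gives $q_t(y,y')\le ct^{-1/2}e^{-(y-y')^2/4t}$. So the last integral is bounded in absolute value by $c+c\log^+\frac1{2|z-z'|}$.

Since $\mu(|\re z'|\le M+1)\le K|J|$, it remains to bound
\[
\int\log^+\frac1{2|z-z'|}\,\mu(dz')=\int_0^{1/2}m(r)\,\frac{dr}r,\qquad m(r)=\mu\big(\{|z'-z|<r\}\big).
\]
For $r<\frac12$, let $l(r)$ be the length of the image under $\varphi$ of $\{z'\in S:|z'-z|=r\}$. The Cauchy--Schwarz inequality gives $l(r)^2\le2\pi r\,m'(r)$ for almost every $r$.

A disc of radius $r<\frac12$ meets at most one side of $S$. Hence the image of its intersection with $S$ is bounded by a curve of length $l(r)$, possibly together with the arc of \emph{one} wall that joins the endpoints of this curve. The wall is a H\"older graph, so this image lies in a rectangle of width $l(r)$ and height $l(r)+Kl(r)^\alpha$. Together with $m(r)\le K|J|$, this yields $m(r)\le c\,l(r)^{1+\alpha}$.

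Consequently $1/r\le c\,m'(r)\,m(r)^{-2/(1+\alpha)}$, and
\[
\int_0^{1/2}m(r)\,\frac{dr}r\le c\int_0^{K|J|}v^{1-\frac2{1+\alpha}}\,dv<\infty .\qedhere
\]
\end{proof}

\subsection{\underline{Step 3}: From resistances to diffusions}

\begin{prop}\label{conv}
Let $D_\e$ be channels containing $0$ whose walls converge locally uniformly to a function $g$. Assume that on each compact interval the walls satisfy a H\"older condition uniformly in small $\e$. Let $m_\e,r_\e>0$ be such that $r_\e\to\infty$, $T_\e:=m_\e r_\e\to\infty$ and, for all $s<t$,
\begin{equation}\label{hyp}
\frac{\operatorname{area}D_\e(s,t)}{m_\e}\to t-s,\qquad\frac{R_{D_\e}(s,t)}{r_\e}\to\sigma(t)-\sigma(s).
\end{equation}
Then $(W^{D_\e}_{T_\e t})_{t\ge0}$ converges in law to $(Y^\sigma_t,g(Y^\sigma_t))_{t\ge0}$.
\end{prop}

\begin{proof}
We omit the index $\e$ from $F$, $\varphi$, $h^\pm$, $R$, $\mu$ and $A$.

\emph{The harmonic coordinate.} Our normalization gives $h^-(0)\le0\le h^+(0)$. Let $x\ge0$ and $\eta>0$. For small $\e$, both $R(x,x+\eta)$ and $R(-\eta,0)$ are positive. Hence
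\[
h^+(x)\le h^-(x+\eta)=R(-\eta,x+\eta)+h^+(-\eta)\le R(-\eta,x+\eta).
\]
Moreover $h^-(x)\ge R(0,x)$ if $x>0$. With the symmetric bounds for $x\le0$, we obtain $h^\pm(x)/r_\e\to\sigma(x)$ for every $x$. Since $h^\pm$ are monotone and $\sigma$ is continuous,
\begin{equation}\label{harm}
\sup_{(x,y)\in\bar D_\e,\ x\in J}\Big|\frac{\re F(x,y)}{r_\e}-\sigma(x)\Big|\to0\quad\mbox{for every compact interval }J .
\end{equation}
Fix $M>0$. By (\ref{harm}) and monotonicity, $\{|\re F|\le Mr_\e+1\}$ lies over a compact interval that does not depend on small $\e$. By (\ref{hyp}) and (\ref{harm}), the image $\nu_\e$ of $\mu/m_\e$ under $z\mapsto\re z/r_\e$ converges vaguely to the image $\nu$ of Lebesgue measure under $\sigma$.

\emph{The clock.} Put $B_t=\beta^1_{r_\e^2t}/r_\e$ and $A^\e_t=A_{r_\e^2t}/T_\e$. Then $B$ is a Brownian motion. Let $\tau$ be its exit time from $(-M,M)$ and define $\Gamma$ by (\ref{Ysigma}). Write $\xi=\re z/r_\e$. Lemma \ref{traps} and the identity $\mathscr G_{Mr}(r\xi,r\xi')=r\mathscr G_M(\xi,\xi')$ give, uniformly in $|\xi|\le M$,
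\[
E_z[A^\e_\tau]=\int\mathscr G_M(\xi,\xi')\,\nu_\e(d\xi')+O(1/T_\e),\qquad E_z[\Gamma_\tau]=\int\mathscr G_M(\xi,\xi')\,\nu(d\xi').
\]
The functions $\mathscr G_M(\xi,\cdot)$ are uniformly Lipschitz and supported in $[-M,M]$. So the additive functional $\Delta=A^\e-\Gamma$ satisfies
\[
\eta_\e:=\sup_z\big|E_z[\Delta_\tau]\big|\to0 .
\]
The identity $\Delta_\tau^2=2\int_0^\tau(\Delta_\tau-\Delta_s)\,d\Delta_s$ and the Markov property yield
\[
E[\Delta_\tau^2]\le2\eta_\e\,E[A^\e_\tau+\Gamma_\tau]\le c\,\eta_\e .
\]
(The same identity, applied to $A^\e$ and to $\Gamma$, provides the required integrability.) The process $\Delta_{t\wedge\tau}$ differs by at most $\eta_\e$ from the martingale closed by $\Delta_\tau$. Doob's inequality then shows that $\sup_{t\le\tau}|\Delta_t|\to0$ in probability. As $M$ is arbitrary, $A^\e-\Gamma\to0$ locally uniformly in probability.

\emph{Conclusion.} The law of $(B,\Gamma)$ does not depend on $\e$, and $\Gamma$ is an increasing homeomorphism of $[0,\infty)$. So $\theta_\e=(A^\e)^{-1}$ satisfies $\theta_\e-\Gamma^{-1}\to0$ locally uniformly in probability. Now $W^{D_\e}_{T_\e t}=\varphi(\beta_{r_\e^2\theta_\e(t)})$. By (\ref{harm}), its first coordinate is
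\[
\sigma^{-1}(B_{\theta_\e(t)})+o(1)=\sigma^{-1}(B_{\Gamma^{-1}(t)})+o(1),
\]
locally uniformly in probability. Its second coordinate is within $o(1)$ of $g$ evaluated at the first one, since the walls converge to $g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{det}]
We check (\ref{hyp}) with $m_\e=2\e$. Since $g$ is constant on no interval, Lemma \ref{key}(a) applies with $D'=D=D_\e$ for small $\e$. Letting $s'\downarrow s$ and $t'\uparrow t$ afterwards, we get $\liminf R_{D_\e}(s,t)/r_\e\ge\sigma(t)-\sigma(s)$.

For $q<1$, apply Lemma \ref{key}(b) with $D''=D_{q\e}$ and $\eta=(1-q)\e$. Since $\e r_\e\to\infty$,
\[
\limsup_{\e\to0}\frac{R_{D_\e}(s,t)}{r_\e}\le\big(\sigma(t)-\sigma(s)\big)\lim_{\e\to0}\frac{r_{q\e}}{r_\e}.
\]
By regular variation the last factor is a power of $q$. Let $q\uparrow1$ and apply Proposition \ref{conv}.
\end{proof}

\subsection{\underline{Step 4}: Laws of large numbers for the fractional profile}

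For $x\in\R$ and $\lambda>0$, the process $X^{x,\lambda}_u=\lambda^{-H}(X_{x+\lambda u}-X_x)$ has the same law as $X$.

\begin{lemma}\label{lln}
Let $\Xi(X)\ge0$ be a square integrable function of $(X_u)_{|u|\le M}$, and let $q\in(0,1)$. Almost surely, for all $s<t$,
\[
\int_s^t\Xi(X^{x,q^n})\,dx\to(t-s)\,E[\Xi(X)]\quad\mbox{as }n\to\infty .
\]
\end{lemma}

\begin{proof}
We use the asymptotic independence of distant increments of $X$; see \cite{NS} for finer results. Let $\chi$ be smooth, equal to $1$ on $[-M,M]$ and supported in $[-2M,2M]$. For step functions $f_1,f_2$ supported in $[-M,M]$ and for $w\ge8M$,
\[
E\Big[\int f_1\,dX\int f_2(\cdot-w)\,dX\Big]=\iint f_1(u)f_2(v)\,k_w(u,v)\,du\,dv,
\]
where $k_w(u,v)=H(2H-1)\chi(u)\chi(v)|w+v-u|^{2H-2}$. Integration by parts gives
\[
|\hat k_w(\xi_1,\xi_2)|\le c\,w^{2H-2}(1+\xi_1^2)^{-1}(1+\xi_2^2)^{-1}.
\]
Moreover $E(\int f\,dX)^2$ is a constant multiple of $\int|\hat f(\xi)|^2|\xi|^{1-2H}d\xi$. By the Parseval and Cauchy--Schwarz inequalities, the correlation of the two Wiener integrals above is at most $c\,w^{2H-2}$ in absolute value.

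For two jointly Gaussian linear spaces, the maximal correlation between square integrable functionals equals the maximal correlation between elements of the spaces \cite[Chapter 10]{J}. With $\gamma=\min(2-2H,\frac12)$, we deduce by scaling that
\[
\big|\operatorname{Cov}\big(\Xi(X^{x,\lambda}),\Xi(X^{x',\lambda})\big)\big|\le c\,(\lambda/|x-x'|)^{\gamma}\quad\mbox{for all }x\ne x' .
\]
The variance of the integral in the statement is therefore $O(q^{n\gamma})$. The Borel--Cantelli lemma gives the result for rational $s,t$, and monotonicity gives it for all $s<t$.
\end{proof}

Fix $\delta,\kappa\ge0$, not both zero, and let $a,b$ be the walls of $C(\delta,\kappa)$. Put
\[
\rho(\delta,\kappa)=E\big[e_{C(\delta,\kappa)}(0)\big],\qquad w(\delta,\kappa)=E[b(0)-a(0)].
\]

\emph{The variable $e_{C(\delta,\kappa)}(0)$ has moments of all orders.} Consider a passage at height $y$ that contains $0$. On the interval of radius $\delta$ around one endpoint we have $X\le y-\kappa$, and around the other $X\ge y+\kappa$. If $\delta>0$, the passage has length at least $2\delta$, because $X$ is constant on no interval. If $\delta=0$, its length is at least $\min(1,(2\kappa/K)^{1/\alpha})$, where $\alpha<H$ and $K$ is the $\alpha$-H\"older constant of $X$ on $[-1,1]$. Both $K$ and $b(0)-a(0)$ have all moments, which proves the claim.

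\emph{The constant $\rho(\delta,\kappa)$ is positive.} With positive probability $\sup a>\inf b$. There is then a passage at every height in between, so $\int_\R e_{C(\delta,\kappa)}>0$. Since $e_{C(\delta,\kappa)}$ is stationary, $\rho(\delta,\kappa)>0$. In particular $d_H$ and $k_H$ are positive and finite.

\emph{Lower semicontinuity.} We claim that
\begin{equation}\label{lsc}
\liminf_{\theta\downarrow0}\rho(\delta,\kappa+\theta)\ge\rho(\delta,\kappa).
\end{equation}
Discard the countably many heights $y$ that are local extreme values of $a$ or $b$. Let $(u,v)\ni0$ be a passage at one of the remaining heights, say with $a(u)=y=b(v)$. Then $b<y$ at points arbitrarily close to $v$ on its right, and $a>y$ at points arbitrarily close to $u$ on its left. So for small $\theta$, the point $0$ lies in a passage of $C(\delta,\kappa+\theta)$ at height $y$, whose endpoints converge to $u$ and $v$. Fatou's lemma gives (\ref{lsc}).

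\emph{Almost sure limits.} Write $C_\lambda(\delta,\kappa)=C(\lambda\delta,\lambda^H\kappa)$. The resistance density of this channel at $x$ is $\lambda^{H-2}$ times $e_{C(\delta,\kappa)}(0)$ computed from $X^{x,\lambda}$. The contribution to $e_{C(\delta,\kappa)}(0)$ of the passages of length at most $M$ depends only on $(X_u)_{|u|\le M+\delta}$. The rest is at most $(b(0)-a(0))/M^2$. Apply Lemma \ref{lln} to these two functionals and let $M\to\infty$. We find that, almost surely, along $\lambda=q^n$ and for all $s<t$,
\begin{equation}\label{as}
\begin{aligned}
\lambda^{2-H}\int_s^te_{C_\lambda(\delta,\kappa)}(x)\,dx&\to\rho(\delta,\kappa)\,(t-s),\\
\lambda^{-H}\operatorname{area}\big(C_\lambda(\delta,\kappa)(s,t)\big)&\to w(\delta,\kappa)\,(t-s).
\end{aligned}
\end{equation}

\subsection{\underline{Step 5}: Proving (\ref{res1}) and (\ref{res2})}

We treat both cracks at once, with the following parameters:
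\[
\begin{array}{lll}
D_\e=V_\e:&(\delta,\kappa)=(0,\frac12),&\lambda=(2\e)^{1/H};\\[2pt]
D_\e=U_\e:&(\delta,\kappa)=(1,0),&\lambda=\e .
\end{array}
\]
Set $r_\e=\rho(\delta,\kappa)\lambda^{H-2}$ and $m_\e=w(\delta,\kappa)\lambda^H$. Then $T_\e=m_\e r_\e$ is the clock in (\ref{res1}) or (\ref{res2}), respectively. In both cases $T_\e\to\infty$ and $\e r_\e\to\infty$, because $H<1$.

The walls of $D_\e$ are maxima or minima of translates of $X$. So they are locally H\"older uniformly in $\e\le1$, and they converge locally uniformly to $X$. By Proposition \ref{conv}, it suffices to prove (\ref{hyp}) almost surely with $\sigma(x)=x$.

Fix rational numbers $q\in(0,1)$ and $\theta>0$, and choose $n$ with $q^{n+1}<\lambda\le q^n$. Let
\[
D'=C_{q^n}(\delta,\kappa+\theta),\qquad D''=C_{q^{n+2}}(\delta,\kappa).
\]
For small $\e$ we have $D_\e\subset D'$; for $U_\e$ this follows from $\e\le\theta q^{nH}$. The walls of $D'$ converge locally uniformly to $X$, which is constant on no interval. So the assumption of Lemma \ref{key}(a) holds for small $\e$. The assumption of Lemma \ref{key}(b) holds with $\eta=(1-q^H)\e$ for $V_\e$, and with $\eta=\e\sqrt{1-q^2}$ for $U_\e$. In both cases $1/\eta=o(r_\e)$.

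Lemma \ref{key} and (\ref{as}) now give, almost surely and for all $s<t$,
\[
q^{2-H}\,\frac{\rho(\delta,\kappa+\theta)}{\rho(\delta,\kappa)}
\le\liminf_{\e\to0}\frac{R_{D_\e}(s,t)}{r_\e(t-s)}
\le\limsup_{\e\to0}\frac{R_{D_\e}(s,t)}{r_\e(t-s)}\le q^{2H-4}.
\]
Similarly, since $D''\subset D_\e\subset D'$, all limit points of $\operatorname{area}D_\e(s,t)/(m_\e(t-s))$ lie between $q^{2H}$ and $q^{-H}\big(1+2\theta/w(\delta,\kappa)\big)$. Let $q\uparrow1$ and $\theta\downarrow0$, and use (\ref{lsc}). This proves (\ref{hyp}), hence (\ref{res1}) and (\ref{res2}).

\subsection{\underline{Step 6}: Proving (\ref{res3}) and (\ref{res4})}

An \emph{$\e$-traversal} of a continuous path $\omega$ is a bounded component $(u,v)$ of $\{x:\omega_x\notin\e\Z\}$ with $\omega_u\ne\omega_v$. Let $\ell_\e(x;\omega)$ be the length of the $\e$-traversal that contains $x$, or $\infty$ if there is none.

\emph{The traversals of $X$.} We first show that
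\begin{equation}\label{grid}
\frac1M\int_0^M\ell_1(x;X)^{-2}dx\to d_H\quad\mbox{almost surely as }M\to\infty .
\end{equation}
Following \cite{DLMP}, we restore stationarity by shifting the grid. If $\vartheta$ is uniform on $[0,1]$ and independent of $X$, the process $x\mapsto\ell_1(x;X+\vartheta)^{-2}$ is stationary. Its mean is $d_H$, by (\ref{density}). By Birkhoff's theorem, its averages converge almost surely to a limit of mean $d_H$.

For fixed $\vartheta$, the upper and lower limits of these averages are measurable with respect to $\bigcap_{x_0}\sigma(X_x:x\ge x_0)$. This $\sigma$-field is trivial. Indeed, $x^{2H}X_{1/x}$ is again a fractional Brownian motion, and a fractional Brownian motion on $[0,\infty)$ is a Volterra transform of a Brownian motion, so Blumenthal's law applies. The two limits are therefore deterministic.

They do not depend on $\vartheta$ either. Let $\chi$ be smooth, with $\chi=0$ on $(-\infty,0]$ and $\chi=\vartheta$ on $[1,\infty)$. Then $\int|\widehat{\chi'}(\xi)|^2|\xi|^{2H-1}d\xi<\infty$, so $\chi$ belongs to the Cameron--Martin space of $X$. Thus $(X_x+\vartheta)_{x\ge1}$ and $(X_x)_{x\ge1}$ have equivalent laws. Both limits must then equal $d_H$, which proves (\ref{grid}).

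By scaling and by the symmetry $x\mapsto-x$, it follows that
\begin{equation}\label{vague}
\e^{2/H}\ell_\e(x;X)^{-2}dx\to d_H\,dx\quad\mbox{vaguely, in probability.}
\end{equation}

\emph{Separating $X$ from $Y$.} The times $S_k$, $k\ge1$, are the right endpoints of the $\e$-traversals of $Z$. A time interval is such a traversal exactly when $Y$ moves during it from one end of an $\e$-traversal $I$ of $X$ to the other, staying inside $I$. Hence
\[
N_t(\e)=\sum_In_t(I),
\]
where $n_t(I)$ is the number of crossings of $I$, in either direction, completed by $Y$ by time $t$.

Fix such an interval $I$. It does not contain $0$. Let $\pi$ be the nearest point projection onto $\bar I$. Let $j_s$ be the endpoint of $I$ last visited by $Y$ at time $s$, with $j_s=\pi(0)$ before the first visit. It\^o's formula, applied between successive crossings, gives
\[
|I|^2n_t(I)+\big(\pi(Y_t)-j_t\big)^2=2\int_0^t\big(\pi(Y_s)-j_s\big)\,dY_s+\int_0^t\mathbf 1_I(Y_s)\,ds .
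\]
We have $|\pi(Y_s)-j_s|\le|I|\,\mathbf 1_I(Y_s)$ and $E[\int_0^t\mathbf 1_I(Y_s)\,ds\mid X]\le|I|\sqrt t$. Therefore
\[
E\Big[\,\Big|n_t(I)-|I|^{-2}\int_0^t\mathbf 1_I(Y_s)\,ds\Big|\ \Big|\ X\Big]\le1+2t^{1/4}|I|^{-1/2}.
\]
On the event $\{\sup_{s\le t}|Y_s|<M\}$, only the traversals that meet $(-M,M)$ contribute. For small $\e$ they all have length at most $1$. By H\"older's inequality and (\ref{vague}), the sum of the above errors over these traversals is at most
\[
c\sum_I|I|^{-1/2}\le c\Big(\sum_I|I|\Big)^{1/4}\Big(\sum_I|I|^{-1}\Big)^{3/4}=O_P\big(\e^{-3/(2H)}\big).
\]
Let $L^x_t(Y)$ be the local time of $Y$, which is continuous and compactly supported in $x$. Since $M$ is arbitrary, (\ref{vague}) yields
\[
\e^{2/H}N_t(\e)=\e^{2/H}\int_\R L^x_t(Y)\,\ell_\e(x;X)^{-2}dx+o_P(1)\ \overset{\rm prob}{\longrightarrow}\ d_H\int_\R L^x_t(Y)\,dx=d_H\,t .
\]
This is (\ref{res3}).

\emph{The change-of-variable formula.} Let $H=1/p$. We argue as in \cite{CP} and expand each $f(Z_{S_{k+1}})-f(Z_{S_k})$ to order $2p$. Since $(Z_{S_{k+1}}-Z_{S_k})^{2p}=\e^{2/H}$, the terms of order $2p$ add up to
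\[
\frac{\e^{2/H}}{(2p)!}\sum_{k<N_t(\e)}f^{(2p)}(Z_{S_k}).
\]
As (\ref{res3}) holds for every $t$, this converges in probability to the last term of (\ref{res4}). The remainders add up to $o(1)\,\e^{2/H}N_t(\e)$, because $f^{(2p)}$ is uniformly continuous on the range of $Z$ up to time $t$. Finally $|Z_{S_{N_t(\e)}}-Z_t|\le\e$. This proves (\ref{res4}).

\subsection{\underline{Step 7}: Computing $d_{1/2}$}

Let $H=\frac12$ and $u\in(0,1)$. The processes $(u+X_x)_{x\ge0}$ and $(u+X_{-x})_{x\ge0}$ are independent Brownian motions. Let $\tau$ and $\tau'$ be their exit times from $(0,1)$. The point $0$ lies in a passage of $C(0,\frac12)$ at height $\frac12-u$ exactly when the two motions exit through different ends. The length of this passage is then $\tau+\tau'$.

For $k>0$, we have
\[
E\big[e^{-k^2\tau/2};\ \mbox{exit at }1\big]=\frac{\sinh ku}{\sinh k},\qquad \frac1{\ell^2}=\int_0^\infty\frac{k^3}2\,e^{-k^2\ell/2}\,dk .
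\]
Consequently,
\begin{align*}
d_{1/2}&=\int_0^\infty k^3\int_0^1\frac{\sinh(ku)\,\sinh(k(1-u))}{\sinh^2k}\,du\,dk
=\int_0^\infty\frac{k^2}2\,\frac{k\cosh k-\sinh k}{\sinh^2k}\,dk\\
&=-\int_0^\infty\frac{k^2}2\Big(\frac k{\sinh k}\Big)'dk=\int_0^\infty\frac{k^2}{\sinh k}\,dk=\sum_{n\ {\rm odd}}\frac4{n^3}=\frac72\,\zeta(3).
\end{align*}
The proof of Theorem \ref{main} is complete.\qed

\begin{thebibliography}{99}
\bibitem{A} L. V. Ahlfors (1973): \emph{Conformal Invariants}. McGraw-Hill.
\bibitem{BLP} E. Bouchaud, G. Lapasset and J. Plan\`es (1990): Fractal dimension of fractured surfaces: a universal value? \emph{Europhys. Lett.} \textbf{13}.
\bibitem{B1} K. Burdzy (1993): Some path properties of iterated Brownian motion. In \emph{Seminar on Stochastic Processes, 1992}, Birkh\"auser, 67--87.
\bibitem{B2} K. Burdzy (1994): Variation of iterated Brownian motion. \emph{CRM Proc. Lecture Notes} \textbf{5}.
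\bibitem{BCM} K. Burdzy, Z.-Q. Chen and D. E. Marshall (2006): Traps for reflected Brownian motion. \emph{Math. Z.} \textbf{252}.
\bibitem{BK} K. Burdzy and D. Khoshnevisan (1998): Brownian motion in a Brownian crack. \emph{Ann. Appl. Probab.} \textbf{8}, 708--748.
\bibitem{CK} A. Chudnovsky and B. Kunin (1987): A probabilistic model of brittle crack formation. \emph{J. Appl. Phys.} \textbf{62}.
\bibitem{CP} R. Cont and N. Perkowski (2019): Pathwise integration and change of variable formulas for continuous paths with arbitrary regularity. \emph{Trans. Amer. Math. Soc. Ser. B} \textbf{6}.
\bibitem{C} D. A. Croydon (2009): Random walk on the range of random walk. \emph{J. Stat. Phys.} \textbf{136}.
\bibitem{DLMP} P. Das, R. {\L}ochowski, T. Matsuda and N. Perkowski (2023): Level crossings of fractional Brownian motion. arXiv:2308.08274.
\bibitem{FW} M. I. Freidlin and A. D. Wentzell (1993): Diffusion processes on graphs and the averaging principle. \emph{Ann. Probab.} \textbf{21}.
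\bibitem{J} S. Janson (1997): \emph{Gaussian Hilbert Spaces}. Cambridge University Press.
\bibitem{JO} J. A. Jenkins and K. Oikawa (1971): On results of Ahlfors and Hayman. \emph{Illinois J. Math.} \textbf{15}.
\bibitem{KL} D. Khoshnevisan and T. M. Lewis (1999): Stochastic calculus for Brownian motion on a Brownian fracture. \emph{Ann. Appl. Probab.} \textbf{9}.
\bibitem{NS} I. Norros and E. Saksman (2009): Local independence of fractional Brownian motion. \emph{Stochastic Process. Appl.} \textbf{119}.
\bibitem{NP} I. Nourdin and G. Peccati (2008): Weighted power variations of iterated Brownian motion. \emph{Electron. J. Probab.} \textbf{13}, 1229--1256.
\bibitem{NZ} I. Nourdin and R. Zeineddine (2013): An It\^o's type formula for the fractional Brownian motion in Brownian time. arXiv:1312.0818.
\bibitem{NuZ} D. Nualart and R. Zeineddine (2017): Symmetric weighted odd-power variations of fractional Brownian motion and applications. arXiv:1711.04085.
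\bibitem{P} Ch. Pommerenke (1992): \emph{Boundary Behaviour of Conformal Maps}. Springer.
\bibitem{S} C. Stone (1963): Limit theorems for random walks, birth and death processes, and diffusion processes. \emph{Illinois J. Math.} \textbf{7}.
\bibitem{Z} R. Zeineddine (2015): Fluctuations of the power variation of fractional Brownian motion in Brownian time. \emph{Bernoulli} \textbf{21}.
\end{thebibliography}

\end{document}
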